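\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fg}{\mathfrak g}

\title{Classification of Nonlocal Reductions of\\ Hydrodynamic Type Lax Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nonlocal point reductions of the dispersionless Lax equations whose Lax operator is a Laurent polynomial. No form of the reduction is assumed. We first find all point symmetries, continuous and discrete, of every nontrivial flow, and then find their involutions. Nonlocal reductions exist for odd as well as even numbers of components, and they relate at most four space-time points. Apart from reflections combined with scalings and complex conjugation, there is exactly one further family. It is nonlinear in the fields and occurs only for the balanced bigraded Toda equations. We give examples and discuss which conserved quantities survive.
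\end{abstract}

\section{Introduction}

Lax equations on the Poisson algebra of Laurent series in a variable $p$ give a large class of integrable systems of hydrodynamic type \cite{Li,BS,GZ}. The shallow water and dispersionless Toda systems are the simplest members. A nonlocal reduction of such a system is a constraint, preserved by the evolution, which relates the fields at different points of the $(x,t)$-plane.

Nonlocal reductions were introduced by Ablowitz and Musslimani \cite{AM1}. Shifted and multi-place versions followed \cite{Lou,AM2,GP}. G\"urses, Pekcan and Zheltukhin \cite{GPZ} studied them for the Lax operator $L=p^{-1}\prod_{j=1}^N(p-u_j)$. They grouped the zeros in pairs $(u,v)$, set an unpaired zero equal to $0$, and found when
\begin{equation}\label{old}
v(x,t)=\rho\,u(\eps_1x,\eps_2t)\quad\text{or}\quad v(x,t)=\rho\,\bar u(\eps_1x,\eps_2t),
\qquad \rho,\eps_1,\eps_2=\pm1,
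\end{equation}
is consistent. They concluded that these are all the nonlocal reductions, and that an even number of components is necessary. In \cite{GPZ2} they explained that a consistent reduction expresses the invariance of the solution under a discrete symmetry. Both papers test only transformations of a prescribed linear form, so neither proves completeness. To our knowledge the later literature does not settle this question.

Here we take invariance under a point symmetry as the definition of a reduction, and we solve the classification problem for every Laurent polynomial Lax operator, every bracket $\{\,,\}_k$ and every single flow. The main step, Theorem \ref{main}, gives the full list of point symmetries. It has the following consequences.
\begin{itemize}
\item For the Lax operators of \cite{GPZ}, each nontrivial flow has exactly two or three inequivalent two-place reductions without complex conjugation, and exactly three with it. The count depends on the parity of the degree of the flow and not otherwise on $N$.
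\item An even number of components is not necessary. For every $N$ there are closed nonlocal systems for $N$ unconstrained real functions.
\item Among all Laurent polynomial Lax operators there is exactly one family of reductions of a different kind. It comes from an inversion of $p$.
\end{itemize}

Continuous symmetries of hydrodynamic type systems were studied by Sheftel \cite{Sh}. We use Tsarev's coefficients of a diagonal system \cite{Ts}, L\"owner-type equations as in \cite{GT,Ma}, and Hydon's idea of finding discrete symmetries from their action on a Lie algebra \cite{Hy}. We also use the observation of Dubrovin \cite{Du} and of Arsie and Lorenzoni \cite{AL} that homogeneous solutions of Darboux-type systems are eigenvectors of a matrix. What we need from these methods is proved below.

Section 2 introduces the Lax equations and their Riemann invariants. Section 3 finds the point symmetries, first for two components and then in general. Section 4 classifies the reductions and gives examples with real and complex fields.

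\section{Lax equations}

Fix integers $M,K\ge1$ and $k$, and put $N=M+K$. We consider
\begin{equation}
L=p^M+\sum_{j=-K}^{M-1}S_j(x,t)\,p^j,\qquad \{f,g\}_k=p^k(f_pg_x-f_xg_p).
\end{equation}
The $N$ fields $S_j$ take values in $\mathbb F=\mathbb R$ or $\mathbb C$, while $x,t$ are real. For an integer $s\neq0$ the Lax equation is
\begin{equation}\label{lax}
L_t=\frac1s\big\{(L^{\nu})_{\ge1-k},L\big\}_k,\qquad \nu=\frac sM,\qquad d=s+k-1,
\end{equation}
where $L^\nu$ is expanded at $p=\infty$. We call $d$ the degree of the flow and assume $d\ge1$, since otherwise the equation is $L_t=L_x$ or $L_t=0$. Up to a rescaling of time, the equations of \cite{GPZ} are those with $K=1$ and $s\geq M$. For $k=1$ we have flows of the dispersionless bigraded Toda hierarchy \cite{Ca}.

The scaling $L\mapsto L_\lambda$, where $L_\lambda(p)=\lambda^ML(p/\lambda)$, gives $S_j$ the weight $M-j$. It multiplies the speed of the flow by $\lambda^d$. Hence a complex constant in front of $L_t$, as used in \cite{GPZ}, can be scaled away.

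\subsection{Riemann invariants}

Write $L'=L_p$ and $D=p\,\pa_p$. The critical points $p_1,\dots,p_N$ of $L$ are the zeros of the monic polynomial
\[
P=p^{K+1}L'/M,
\]
which has no term $p^K$. Thus $L$ is described by $S_0$ and a point of the hypersurface $\sigma_M(p_1,\dots,p_N)=0$, where $\sigma_M$ is the elementary symmetric polynomial.

This hypersurface is irreducible. Indeed, $\sigma_M$ is multilinear, so two factors would involve disjoint sets of variables. All monomials would then contain the same number of variables from the first set, which is impossible for $0<M<N$. Therefore a rational identity in the $p_i$ and $S_0$ which holds on an open set of real or complex Lax operators holds everywhere, and for every ordering of the $p_i$. We call this \emph{continuation}.

Suppose that the $p_i$ are distinct and nonzero, and put $r^i=L(p_i)$. Then $dr^i=\sum_jp_i^j\,dS_j$, so these forms are a coframe, complex valued in general. Let $\pa_i$ be the dual frame. The Laurent polynomial $\pa_jL$ contains only the powers $p^{-K},\dots,p^{M-1}$ and equals $\delta_{ij}$ at $p_i$. This, together with $L'(p_i)=0$, gives
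\begin{equation}\label{low}
\pa_jL=\frac{\gamma_j\,pL'}{p-p_j},\qquad
\pa_jp_i=-\frac{\gamma_j\,p_i}{p_i-p_j}\quad(i\ne j),\qquad
\gamma_j=\frac1{p_jL''(p_j)} .
\end{equation}
We shall use the vector fields
\[
e=\sum_i\pa_i=\frac{\pa}{\pa S_0},\qquad E=\sum_ir^i\pa_i .
\]
A function of weight $m$ is an eigenfunction of $E$ with eigenvalue $m/M$.

Define
\begin{align*}
\Omega_l&=\tfrac1M\big(p^kL^{\nu_l-1}L'\big)_{\ge0},& \nu_l&=\frac{l+1-k}M,& &l\in\mathbb Z,\\
\Theta_l&=\big(p^kL^{\nu'_l-1}L'\big)_{<0},& \nu'_l&=\frac{l+k-1}K,& &1\le l\le K.
\end{align*}
The first series is expanded at $\infty$, and the second at $0$ with any local branch. For $l\ge0$ the polynomial $\Omega_l$ is monic of degree $l$, and $\Omega_l=0$ for $l<0$. The function $\Theta_l$ is a polynomial in $1/p$ of degree exactly $l$. Put $v_i^{(l)}=\Omega_l(p_i)$. It has weight $l$, and
\begin{equation}\label{down}
e\,v_i^{(l)}=(\nu_l-1)\,v_i^{(l-M)} .
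\end{equation}
Evaluating \eqref{lax} at $p=p_i$ gives the diagonal form
\begin{equation}\label{diag}
r^i_t=v_i\,r^i_x,\qquad v_i=v_i^{(d)} .
\end{equation}

\begin{lem}\label{tsarev}
Let $\Omega$ be any $\Omega_l$ or $\Theta_l$, and let $w_i=\Omega(p_i)$. Then, for $i\ne j$,
\begin{equation}\label{ts}
\pa_jw_i=a_{ij}(w_j-w_i),\qquad a_{ij}=\gamma_j\,\frac{kp_i+(1-k)p_j}{(p_i-p_j)^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $G$ be the series whose truncation is $\Omega$. By \eqref{low}, $\pa_jG=\gamma_j(D+1-k)\big(G/(p-p_j)\big)$. Truncating, we obtain in both cases
\[
\pa_j\Omega=\gamma_j(D+1-k)\,\frac{\Omega(p)-w_j}{p-p_j}.
\]
Set $p=p_i$ and add $\Omega'(p_i)\pa_jp_i$. The terms with $\Omega'(p_i)$ cancel, and \eqref{ts} remains.
\end{proof}

No $a_{ij}$ vanishes identically. Otherwise continuation would give $a_{ji}=0$ too, and hence $(2k-1)(p_i-p_j)=0$.

\begin{lem}\label{triv}
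Let $l\ge1$. If $\nu_l$ is a positive integer and $K\nu_l<k$, then all $v_i^{(l)}$ vanish. Otherwise they are pairwise distinct nonconstant functions.
\end{lem}

\begin{proof}
If $\nu_l=n$ is a positive integer, then $G=p^kL^{n-1}L'/M$ is a Laurent polynomial. It vanishes at every $p_i$, and its lowest power is $p^{k-1-nK}$. This proves the first statement.

In the remaining cases apply \eqref{down} repeatedly. Stop when $0\le l<M$, or when $\nu_l=n$ is a positive integer with $(n-1)K<k\le nK$. If $\nu_l=1$ is reached, one of these conditions holds, so no factor $\nu_l-1$ vanishes on the way. At the end we have the values at the $p_i$ of a nonzero polynomial of degree less than $N$: either $\Omega_l$, in $p$, or $-G_{<0}$, in $1/p$. So the original $v_i^{(l)}$ are not all zero. By continuation none is zero, and having positive weight, none is constant. If two were equal, all would be equal by continuation, and \eqref{ts} would make them constant.
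\end{proof}

From now on the flow is \emph{nontrivial}: we exclude the case in which $\nu$ is a positive integer and $K\nu<k$. We say that the flow \emph{admits shifts} if $\kappa=e\,v_i$ is constant. By \eqref{down} and Lemma \ref{triv}, this happens exactly when
\[
d\le M,\qquad\text{or}\qquad \nu\text{ is a positive integer and }(\nu-1)K<k .
\]
Then $\kappa=(1-k)/M$ if $d=M$, and $\kappa=0$ otherwise.

\begin{ex}
Let $M=K=1$. The shallow water system is the flow $k=0$, $s=2$, with $v_i=p_i+S_0$ and $\kappa=1$. The Toda system is the flow $k=1$, $s=1$, with $v_i=p_i$ and $\kappa=0$. Both have $d=1$.
\end{ex}

\section{Point symmetries}

A \emph{point symmetry} is a local diffeomorphism $(x,t,S)\mapsto(\tilde x,\tilde t,\tilde S)$, smooth in the real sense, which maps the graph of a solution to the graph of a solution whenever the image is a graph. We assume that at each point the image is a graph for some solution.

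For $N=2$ and $\mathbb F=\mathbb R$ we also require that $\tilde x,\tilde t$ do not depend on the fields. This excludes the field-dependent changes of $x,t$ supplied by the hodograph linearization. In all other cases no such assumption is made.

Call $L$ \emph{generic} if all $S_j$ and $a_{ij}$ are nonzero and each of the lists $(p_i)$, $(r^i)$, $(v_i)$ has distinct entries. For $\mathbb F=\mathbb C$ we also require $v_i\ne\bar v_j$ for all $i,j$. Generic operators form an open dense set. The superscript $\theta$ denotes either the identity or, if $\mathbb F=\mathbb C$, complex conjugation. On $L$ it acts on the coefficients only.

\begin{thm}\label{main}
Near a generic point with generic image, every point symmetry of a nontrivial flow \eqref{lax} has the form
\begin{equation}\label{plane}
\tilde x=c\Big(x-\frac{\kappa\beta}{\mu}\,t\Big)+x_0,\qquad \tilde t=\frac c\mu\,t+t_0,
\end{equation}
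together with one of the following.
\begin{enumerate}
\item[\rm(I)] $\tilde L(p)=\lambda^ML^\theta(p/\lambda)+\beta$, and $\mu=\lambda^d$.
\item[\rm(II)] $\tilde L(p)=\alpha L^\theta(b/p)+\beta$, and $\mu=\alpha^\nu$, where $b$ is an $\mathbb F$-valued branch of $(\alpha S^\theta_{-M})^{1/M}$. This type occurs exactly when
\begin{equation}\label{bal}
k=1,\qquad M=K\ge2,\qquad \nu\in\mathbb Z .
\end{equation}
\end{enumerate}
Here $c\ne0$, $x_0$, $t_0$ are real constants, $\lambda,\alpha\in\mathbb F\setminus\{0\}$, and $\beta\in\mathbb F$. The numbers $\mu$ and $\kappa\beta$ are real. If the flow does not admit shifts, then $\beta=0$ and the term $\kappa\beta$ is absent. Conversely, all these transformations are symmetries.
\end{thm}

The proof occupies the rest of this section. We work in a small connected neighbourhood and use a tilde for quantities at the image point.

\subsection{Action on the independent variables}

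\begin{lem}\label{first}
The pair $(\tilde x,\tilde t)$ is an affine function of $(x,t)$, and $\tilde S=\Phi(S)$. If $\mathbb F=\mathbb C$, then $\Phi$ is holomorphic or antiholomorphic. In the real and holomorphic cases the critical points of $\tilde L$ can be ordered so that
\begin{equation}\label{mob}
\tilde r^i=f_i(r^i),\qquad \tilde v_i=\frac{\mu_1v_i+\mu_2}{q_i},\qquad q_i=\mu_3v_i+\mu_4,
\end{equation}
with real constants $\mu_1\mu_4-\mu_2\mu_3\neq0$. Moreover,
\begin{equation}\label{gauge}
f_j'\,\tilde a_{ij}=a_{ij}\,q_j/q_i .
\end{equation}
\end{lem}

\begin{proof}
For $\mathbb F=\mathbb C$ we adjoin the conjugate equations to \eqref{diag}, so that the index $i$ takes $2N$ values. Put $\xi_i=dx+v_i\,dt$ and $\omega_i=dr^i\wedge\xi_i$. The tangent planes of solutions are the planes $dr^i=y_i\xi_i$; all of them occur, by the Cauchy--Kovalevskaya theorem.

Evaluate a complex two-form on these planes and compare coefficients of $y_iy_j$, $y_i$ and $1$. Since $v_i\ne v_j$, the form vanishes on an open set of them only if it is a combination of the $\omega_i$. So the symmetry preserves the span of the $\omega_i$.

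The forms $\omega_i\wedge\omega_j$, $i<j$, are independent. Hence the only decomposable forms in this span are the multiples of a single $\omega_i$. The symmetry therefore permutes the planes $\Pi_i=\langle dr^i,\xi_i\rangle$. If there are at least three indices, then $\Pi_i\cap(\Pi_j+\Pi_l)=\langle\xi_i\rangle$ for distinct $i,j,l$. In the real two-component case we use $\Pi_i\cap\langle dx,dt\rangle=\langle\xi_i\rangle$ instead. After relabelling,
\[
\tilde\xi_i=C_i\xi_i,\qquad d\tilde r^i=A_i\,dr^i+B_i\xi_i .
\]
The first relation shows that $\tilde x,\tilde t$ depend only on $x,t$. Differentiate the second and multiply by $\omega_i$. This gives $B_i\,dv_i\wedge dt\wedge dr^i\wedge dx=0$. Since $\pa_jv_i\ne0$ by \eqref{ts}, we have $B_i=0$. Thus $\tilde r^i=f_i(r^i)$ and $\tilde S=\Phi(S)$.

The first relation now reads
\[
v_i=\frac{\tilde x_t+\tilde v_i\,\tilde t_t}{\tilde x_x+\tilde v_i\,\tilde t_x}.
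\]
The functions $v_i,\tilde v_i$ are nonconstant and independent of $x,t$, so this M\"obius map does not depend on $x,t$. The Jacobian matrix of $(\tilde x,\tilde t)$ is then a scalar function times a constant invertible matrix. Since $d\tilde x$ and $d\tilde t$ are closed, the scalar is constant. This proves \eqref{mob}.

Let $\mathbb F=\mathbb C$. A holomorphic speed at the image point depends on all the other holomorphic Riemann invariants there, by \eqref{ts}. By \eqref{mob} it is a function of $S$ alone or of $\bar S$ alone. Hence the holomorphic invariants at the image all correspond to the $r^j$, or all to the $\bar r^j$.

Finally, substituting \eqref{mob} into $\pa_j\tilde v_i=f_j'\,\tilde a_{ij}(\tilde v_j-\tilde v_i)$ gives \eqref{gauge}.
\end{proof}

Complex conjugation is a symmetry, so we may assume that $\Phi$ is real or holomorphic. Put $W_{ij}=a_{ij}a_{ji}$. By \eqref{gauge},
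\begin{equation}\label{inv}
\Phi\ \text{ preserves each tensor }\ W_{ij}\,dr^i\,dr^j\qquad(i\ne j).
\end{equation}
Our next aim is to show that all $f_i$ are the same affine function:
\begin{equation}\label{aff}
\tilde r^i=\alpha r^i+\beta,\qquad i=1,\dots,N.
\end{equation}

\subsection{Two component Lax operator}

For $N=2$ we have $p_2=-p_1$, $r^i=S_0+2p_i$, and
\[
a_{12}=-a_{21}=\frac{k-\frac12}{r^1-r^2}.
\]
If $r^1,r^2$ are not real, the $f_i$ are holomorphic, and by complexification we may still treat $r^1,r^2$ as independent variables. Condition \eqref{inv} becomes
\[
\pa_1\Big(\frac{f_2'}{f_1-f_2}-\frac1{r^1-r^2}\Big)=0 .
\]
Integrate this for fixed $r^2$. It shows that $f_1$ is a M\"obius function which takes the value $f_2(r^2)$ at $r^2$. So $f_1=f_2$ is a M\"obius function.

Suppose that it has a finite pole $r_0$. Then \eqref{gauge} gives $q_2/q_1=(r^1-r_0)/(r^2-r_0)$. The $q_i$ satisfy \eqref{ts}, so
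\[
\frac{\pa_2q_1}{q_1}=a_{12}\Big(\frac{q_2}{q_1}-1\Big)=\frac{k-\frac12}{r^2-r_0}.
\]
But $q_1$ is a nonzero polynomial in $r^1,r^2$, so its logarithmic derivative has integer residues. This contradiction proves \eqref{aff} for $N=2$.

\subsection{General Lax operator}

Let $N\ge3$. Denote by $\fg$ the Lie algebra of complex vector fields $X=\sum g_i\pa_i$, holomorphic if $\mathbb F=\mathbb C$, which satisfy
\begin{equation}\label{kill}
\pa_jg_i=0,\qquad X(W_{ij})/W_{ij}+\pa_ig_i+\pa_jg_j=0\qquad(i\ne j).
\end{equation}
These are the infinitesimal versions of the maps in \eqref{inv}. The $a_{ij}$ have weight $-M$ and do not depend on $S_0$, so $e,E\in\fg$.

\begin{lem}\label{alg}
The algebra $\fg$ is spanned by $e$ and $E$.
\end{lem}

\begin{proof}
\emph{Step 1: the $g_i$ are polynomials.} Equations \eqref{kill} for three indices express $\pa_ig_i$ linearly through $g_1,\dots,g_N$. So $X$ is determined by its value at one point, and $\dim\fg\le N$.

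Since $[E,e]=-e$, the operator $\operatorname{ad}e$ lowers the generalized eigenvalues of $\operatorname{ad}E$ by one, and is therefore nilpotent. As $[e,X]=\sum(\pa_ig_i)\pa_i$, each $g_i$ is a polynomial in $r^i$. Decomposing under $\operatorname{ad}E$, we see that $\fg$ is spanned by fields $\sum C_i(r^i)^n\pa_i$ with constant $C_i$. Applying $(\operatorname{ad}e)^n$ to such a field shows that $Y=\sum C_i\pa_i\in\fg$.

\emph{Step 2: the $C_i$ are equal.} By continuation, $Y(W_{12})=0$ holds identically. Choose $L$ so that $P$ is proportional to
\[
p^N-Np+N-1\quad(K\neq1),\qquad (N-1)p^N-Np^{N-1}+1\quad(K=1).
\]
Here $P$ has a double zero $p_1=p_2=1$, and its other zeros are simple and nonzero. Near this operator put $\delta=p_1-p_2$. Up to nonvanishing holomorphic factors,
\[
\gamma_1,\gamma_2\sim\delta^{-1},\qquad W_{12}\sim\delta^{-6},\qquad r^1-r^2=\int_{p_2}^{p_1}L'\,dp\sim\delta^3 .
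\]
So $F=(r^1-r^2)^2W_{12}$ is holomorphic and nonzero. It is symmetric in $p_1,p_2$, hence holomorphic in the $S_j$. By \eqref{low}, the components of $Y$ in the coordinates $S_j$ are $O(\delta^{-1})$. Therefore
\[
\frac{2(C_1-C_2)}{r^1-r^2}=\frac{Y(F)}{F}=O(\delta^{-1}),
\]
which forces $C_1=C_2$. The same argument applies to every pair of indices.

\emph{Step 3: $n\le1$.} If $n\ge2$, then applying $\operatorname{ad}e$ puts $X=\sum(r^i)^2\pa_i$ in $\fg$. We show that this is impossible.

Since $X(L)-L^2$ vanishes at every $p_i$, we have $X(L)=L^2-\eta\,DL$ for a Laurent polynomial $\eta$. It is determined by the condition that $X(L)$ contains only the powers $p^{-K},\dots,p^{M-1}$. Applying $X$ to $DL(p_i)=0$ and to $D^2L(p_i)$ gives
\[
X(\log p_i)=\eta(p_i),\qquad X\big(\log D^2L(p_i)\big)=2r^i-2D\eta(p_i).
\]
Put $y=p_1/p_2=\exp(2\ii\varphi)$. From \eqref{ts},
\[
W_{12}=\frac{H(y)}{D^2L(p_1)\,D^2L(p_2)},\qquad H=\frac{1+T}{16\sin^4\varphi},\qquad T=4k(k-1)\sin^2\varphi .
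\]
So \eqref{kill} becomes
\begin{equation}\label{test}
\big(\eta(p_1)-\eta(p_2)\big)\frac{yH'(y)}{H(y)}+2\big(D\eta(p_1)+D\eta(p_2)\big)=0 .
\end{equation}
By continuation we may test it at $L=p^M+\frac MKp^{-K}$. The critical points are the $N$th roots of unity, so $\varphi$ is real and $T\ge0$. Also
\[
\eta=\frac{p^M}M-\frac{M}{K^2}\,p^{-K},
\]
because then $L^2-\eta\,DL=(N/K)^2p^{M-K}$. Hence
\[
\eta(p_i)=\frac NK\Big(\frac1M-\frac1K\Big)p_i^M,\qquad D\eta(p_i)=\frac NK\,p_i^M .
\]
Equation \eqref{test} reduces to
\begin{equation}\label{trig}
\cos M\varphi=\tau\Big(\frac1M-\frac1K\Big)\cot\varphi\,\sin M\varphi,\qquad
\tau=1-\frac{T}{2(1+T)}\in\big(\tfrac12,1\big].
\end{equation}
It must hold for $\varphi=\pi m/N$ with $0<m<N$.

If $M=K$, it fails for $m=2$. If $M\ne K$, take $m=1$. The equation is then unchanged when $M$ and $K$ are exchanged, so we may assume $z=M/N<\frac12$. We have
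\[
\pi\cot\pi z=\sum_{n\ge0}\Big(\frac1{n+z}-\frac1{n+1-z}\Big)
>N\Big(\frac1M-\frac1K\Big)
>\pi\Big(\frac1M-\frac1K\Big)\cot\frac\pi N>0 .
\]
This contradicts \eqref{trig}.
\end{proof}

By \eqref{inv}, $\Phi$ maps $\fg$ isomorphically onto the corresponding algebra at the image point. Since $[e,E]=e$, we get $\Phi_*e=\alpha\tilde e$ and $\Phi_*E=\tilde E-\beta\tilde e$ for constants $\alpha\ne0$ and $\beta$. This means $f_i'=\alpha$ and $r^if_i'=f_i-\beta$, which is \eqref{aff}.

Critical values determine a Lax operator only up to finitely many choices. The next lemma shows which choices have the same coefficients $a_{ij}$.

\begin{lem}\label{rec}
Let $N\ge3$ and let $L$ be generic. Let $\hat L$ be a complex Lax operator with distinct nonzero critical points, such that $\hat r^i=r^i$ and $\hat a_{ij}=a_{ij}$. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\hat L=L_\zeta$ and $\hat p_i=\zeta p_i$, with $\zeta^M=1$.
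\item[\rm(b)] $k=1$, $M=K$, $\hat L(p)=L(b_0/p)$ and $\hat p_i=b_0/p_i$, with $b_0^M=S_{-M}$.
\end{enumerate}
\end{lem}

\begin{proof}
The linear map
\[
(Vw)_i=\sum_{j\ne i}(r^j-r^i)\,a_{ij}\,(w_j-w_i)
\]
is the same for $L$ and $\hat L$. If $w$ satisfies \eqref{ts} and $e\,w=0$, then $Ew=Vw$. This applies to $\Omega_l(p_i)$ for $0\le l<M$ and to $\Theta_l(p_i)$ for $1\le l\le K$. These $N$ vectors form a basis, since the Laurent polynomials involved span $p^{-K},\dots,p^{M-1}$. Their weights show that they are eigenvectors of $V-\frac{k-1}M$, with eigenvalues
\[
\frac{1-k}M,\ \frac{2-k}M,\ \dots,\ \frac{M-k}M;\qquad \frac kK,\ \dots,\ \frac{k+K-1}K .
\]

\emph{Case $k\le0$ or $M=1$.} The eigenvalue $k/K$ is simple, with eigenvector $(1/p_i)$. So $\hat p_i=Ap_i$ for some $A\ne0$.

\emph{Case $k\ge2$, $M\ge2$.} The eigenvalue $(2-k)/M$ is simple, with eigenvector $(\Omega_1(p_i))$. So $\hat p_i=Ap_i+B$. Now $\hat a_{ij}=a_{ij}$ shows that $B/(kp_i+(1-k)p_j)$ does not depend on $i\ne j$. As $N\ge3$ and $k\neq 0$, we get $B=0$.

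\emph{Case $k=1$, $M\geq2$.} Here $a_{ij}=\gamma_j/(p_jz_{ij})$, where $z_{ij}=p_i/p_j+p_j/p_i-2$. The ratio $\hat z_{ij}/z_{ij}$ is symmetric and depends only on $j$, so it is a constant $\chi\neq0$. The identity
\[
z_{12}^2+z_{23}^2+z_{31}^2-2(z_{12}z_{23}+z_{23}z_{31}+z_{31}z_{12})=z_{12}z_{23}z_{31}
\]
gives $\chi^2=\chi^3$, so $\chi=1$. Therefore the quadratic form
\[
\sum_{i,j}(z_{ij}+2)y_iy_j=2\Big(\sum_ip_iy_i\Big)\Big(\sum_iy_i/p_i\Big)
\]
is the same for $L$ and $\hat L$. By unique factorization, $\hat p_i=Ap_i$ for all $i$, or $\hat p_i=A/p_i$ for all $i$.

If $\hat p_i=Ap_i$, then $\hat L=L_A+\text{const}$. Comparing two critical values gives (a).

If $\hat p_i=A/p_i$, then $\sigma_M(\hat p)=0$ gives $\sigma_K(p)=0$, that is, $(M-K)S_{M-K}=0$. So $M=K$. Then $\hat L(p)$ is an affine function of $L(A/p)$. Comparing critical values and leading coefficients gives (b).
\end{proof}

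\subsection{End of the proof of Theorem \ref{main}}

We now have \eqref{aff} for every $N$. Choose $\lambda_0\in\mathbb C$ with $\lambda_0^M=\alpha$, and define $\hat L$ by $\tilde L=\hat L_{\lambda_0}+\beta$. Then $\hat r^i=r^i$, so $e$ and $E$ are the same for $L$ and $\hat L$. By Taylor's formula in $S_0$,
\begin{equation}\label{taylor}
\tilde v_i=\sum_{j\ge0}\frac{\beta^j}{j!}\,\lambda_0^{d-jM}\,e^j\hat v_i .
\end{equation}
The sum is finite, and its $j$th term has $E$-eigenvalue $d/M-j$.

Compare eigenvalues in $\tilde v_i(\mu_3v_i+\mu_4)=\mu_1v_i+\mu_2$. The eigenvalue $2d/M$ gives $\mu_3\hat v_iv_i=0$. So $\mu_3=0$, and we take $\mu_4=1$. The eigenvalue $d/M$ gives
\begin{equation}\label{top}
\lambda_0^d\,\hat v_i=\mu_1v_i .
\end{equation}
If $d>M$, the eigenvalue $d/M-1$ gives $\beta\,e\hat v_i=0$. Hence $\beta=0$ unless the flow admits shifts, and $\mu_2=\kappa\beta$.

With $\mu=\mu_1$ we have $\tilde v_i=\mu v_i+\kappa\beta$. The condition that $\tilde\xi_i$ be proportional to $\xi_i$ is then \eqref{plane}.

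Since $q_i=1$, equation \eqref{gauge} gives $\hat a_{ij}=\alpha\tilde a_{ij}=a_{ij}$. If $N=2$, then $\hat L=L$ and $\hat p_i=p_i$, because $r^1,r^2$ determine them. If $N\ge3$, apply Lemma \ref{rec}. Its finitely many alternatives have different ordered critical points, so by continuity the same one holds throughout the neighbourhood. Alternative (a) gives (I) with $\lambda=\lambda_0\zeta$.

Consider alternative (b). Here $\nu=d/M$. Suppose that $\nu$ is not an integer. Apply $e$ repeatedly to \eqref{top} and use \eqref{down}. We reach $\hat v_i^{(l)}=Cv_i^{(l)}$ with $0<l<M$ and a constant $C$. Then $\hat\Omega_l(b_0/p)-C\Omega_l(p)$ is a nonzero Laurent polynomial with powers between $-l$ and $l$ which vanishes at $2M>2l$ nonzero points. This is impossible.

If $\nu$ is an integer, then $G=L^{\nu-1}DL/M$ is a Laurent polynomial without constant term. It satisfies $G(p_i)=0$ and $\hat G(p)=-G(b_0/p)$. Hence
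\[
\hat v_i=-G_{<0}(p_i)=G_{>0}(p_i)=v_i .
\]
This gives (II) with $b=\lambda_0b_0$ and $\mu=\lambda_0^d=\alpha^\nu$.

For real fields, the formulas for $\tilde S_0$, $\tilde S_{M-1}$ and, in type (II), $\tilde S_1$ show that $\lambda,\alpha,\beta,b$ are real.

Conversely, the listed maps satisfy $\tilde r^i=\alpha(r^i)^\theta+\beta$, where $\alpha=\lambda^M$ in type (I), and $\tilde\xi_i=c\,\xi_i^\theta$. So they preserve \eqref{diag} on the generic set, and \eqref{lax} everywhere by continuity. \qed

\begin{rem}
This rigidity does not hold for all integrable diagonal systems. The system $r^1_t=r^2r^1_x$, $r^2_t=r^1r^2_x$ is invariant under $x\leftrightarrow t$, $r^i\mapsto1/r^i$. By Theorem \ref{main}, no nontrivial flow \eqref{lax} has a symmetry which exchanges $x$ and $t$.
\end{rem}

\section{Nonlocal reductions}

Let $\Gamma$ be a finite group of real analytic point symmetries of a connected domain. The associated \emph{reduction} is the requirement that the solution be $\Gamma$-invariant. It is \emph{nonlocal} if $\Gamma$ moves $(x,t)$, and a \emph{two-place} reduction if moreover $\Gamma$ has order two.

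The fields may be the $S_j$, the zeros $u_j$ of $L$, or coordinates on any other analytic branched covering of the space of Lax operators. By the identity theorem, the formulas of Theorem \ref{main} hold on the whole domain, after clearing denominators in type (II). Two reductions are \emph{equivalent} if their actions on $(x,t,S)$ are conjugate by one of these symmetries. We write $f^\eps(x,t)=f(\eps_1x,\eps_2t)$.

\begin{thm}\label{red}
Up to equivalence, every element of $\Gamma$ acts on the plane by $(x,t)\mapsto(\eps_1x,\eps_2t)$ with $\eps_1,\eps_2=\pm1$. In particular, no reduction relates more than four points.

Every two-place reduction is equivalent to one of the following, with $(\eps_1,\eps_2)\ne(1,1)$:
\begin{equation}\label{R1}
S_j=\lambda^{M-j}\,(S_j^\theta)^\eps,\qquad \lambda\lambda^\theta=1,\qquad \lambda^d=\eps_1\eps_2,
\end{equation}
or, only in the case \eqref{bal} and with $b^M=\alpha S_{-M}^\theta$,
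\begin{equation}\label{R2}
S_j=\alpha\,(b^{-j}S_{-j}^\theta)^\eps,\qquad b=(b^\theta)^\eps,\qquad \alpha\alpha^\theta=1,\qquad \alpha^\nu=\eps_1\eps_2 .
\end{equation}
All these reductions are consistent: analytic initial data which satisfy the constraint at $t=0$ give a local solution which satisfies it.
\end{thm}

\begin{proof}
Each element of $\Gamma$ acts on $S_0$ by $S_0\mapsto\alpha S_0^\theta+\beta$. The average $\beta_0$ of the constants $\beta$ is a fixed point of this action. If $\beta_0\ne0$, the flow admits shifts and $\kappa\beta_0$ is real. So we can conjugate by a symmetry which moves $\beta_0$ to $0$, and then every $\beta$ vanishes.

Similarly, a translation moves a fixed point in the plane to the origin. Now \eqref{plane} is a diagonal linear map of finite order. So $c=\eps_1$ and $\mu=\eps_1\eps_2$.

The square of a map of type (I) sends $L$ to $L_{\lambda\lambda^\theta}$. The square of a map of type (II) sends $L(p)$ to $\alpha\alpha^\theta L(b^\theta p/\tilde b)$, where $\tilde b$ is the value of $b$ at the image point. So the map is an involution exactly when $\lambda\lambda^\theta=1$, or when $\alpha\alpha^\theta=1$ and $\tilde b=b^\theta$, respectively. The invariance conditions are \eqref{R1} and \eqref{R2}.

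For consistency, take the Cauchy--Kovalevskaya solution. Its image under the involution is an analytic solution with the same initial data, so the two coincide.
\end{proof}

As in \cite{GPZ}, the cases $(\eps_1,\eps_2)=(-1,1)$, $(1,-1)$, $(-1,-1)$ are called S, T and ST.

\begin{cor}\label{count}
Suppose that \eqref{bal} does not hold; this is always so for $K=1$. The following is a complete list of inequivalent two-place reductions. The last row applies only to complex fields.
\[
\begin{array}{l|ccc}
 &\mathrm S&\mathrm T&\mathrm{ST}\\ \hline
\text{no conjugation, $d$ odd}&\lambda=-1&\lambda=-1&\lambda=1\\
\text{no conjugation, $d$ even}&\text{none}&\text{none}&\lambda=1\text{ or }-1\\
\text{with conjugation, any $d$}&\lambda=\exp(\pi\ii/d)&\lambda=\exp(\pi\ii/d)&\lambda=1
\end{array}
\]
\end{cor}

\begin{proof}
The signs $\eps_1,\eps_2$ and the choice of $\theta$ are invariants of equivalence. If $\theta$ is the identity, then $\lambda=\pm1$ is an invariant too. If $\theta$ is complex conjugation, conjugating by the scaling $L\mapsto L_\zeta$ with $\zeta^{2d}=1$ replaces $\lambda$ by $\zeta^2\lambda$. So all solutions of $\lambda^d=\eps_1\eps_2$ are equivalent.
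\end{proof}

When the zeros are used as fields, \eqref{R1} reads $u_{\pi(j)}=\lambda(u_j^\theta)^\eps$ for a permutation $\pi$ with $\pi^2=1$. The relations \eqref{old} correspond to permutations without fixed points. Fixed points are also allowed, and the corresponding zeros need not vanish.

\subsection{Real valued dependent variables}

\begin{ex}
Take $L=p^{-1}(p-u_1)(p-u_2)(p-u_3)$, $k=0$ and $s=2$, so that $d=1$. The Lax equation is
\begin{equation}\label{three}
2u_{j,t}+(u_jz_j)_x=0,\qquad z_j=\sum_{l\ne j}u_l,\qquad j=1,2,3 .
\end{equation}
For the S reduction put $u_1=u$, $u_2=-u(-x,t)$ and $u_3=w$, with $w$ odd in $x$. We obtain
\[
2u_t+\big(u\,(w-u^\eps)\big)_x=0,\qquad 2w_t+\big(w\,(u-u^\eps)\big)_x=0 .
\]
The second equation preserves the oddness of $w$. The prescription of \cite{GPZ} gives only the subsystem $w=0$.
\end{ex}

\begin{rem}\label{odd}
Parity of $N$ does matter in one case. Let $N$ be odd, and consider \eqref{R1} with $\lambda=-1$ and no conjugation. Then $S_{-K}$ vanishes at the fixed points of the reflection. For the T reduction these form the whole line $t=0$. The equation for $S_{-K}$ is linear and homogeneous in $S_{-K}$, so $S_{-K}\equiv0$ on analytic solutions. In this case one zero must indeed be set equal to $0$.
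\end{rem}

The next example belongs to the family \eqref{R2}. Local constraints which exchange the two poles of a Toda Lax operator are known, see for instance \cite{KZ}. Here the exchange produces S and T reductions of a real flow of even degree, for which \eqref{R1} gives none.

\begin{ex}
Take $M=K=2$, $k=1$, $s=2$, and write
\[
L=p^2+Ap+B-bC\,p^{-1}-b^2p^{-2},\qquad b>0 .
\]
The Lax equation is
\[
A_t=-(bC)_x,\quad C_t=(bA)_x,\quad 2B_t=-(bAC+2b^2)_x,\quad 2b_t=bB_x .
\]
For $\alpha=-1$ and $\eps_1\eps_2=-1$, the reduction \eqref{R2} is $C=A^\eps$, $B=-B^\eps$, $b=b^\eps$. Put $Q=B+\log b$. We obtain a closed system for two unconstrained real functions:
\begin{gather*}
A_t=-(bA^\eps)_x,\qquad
2Q_t=\Big(\frac{Q-Q^\eps}2-bAA^\eps-2b^2\Big)_x,\\
b=\exp\frac{Q+Q^\eps}2 .
\end{gather*}
The underlying symmetry acts on the zeros by $u_j\mapsto b/u_j$, with $b^2=-u_1u_2u_3u_4$. It is nonlinear, so it is not of the form \eqref{old}.
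\end{ex}

\subsection{Complex valued dependent variables}

\begin{prop}
For every $N$, each reduction \eqref{R1} with complex conjugation is equivalent to a closed nonlocal evolution system for $N$ unconstrained real functions.
\end{prop}

\begin{proof}
Choose $\zeta$ with $\zeta^2=\lambda$ and put $R_j=\zeta^{j-M}S_j$. The constraint becomes $R_j=\bar R_j^\eps$. Its general solution is
\[
R_j=\tfrac12(U_j+U_j^\eps)+\tfrac\ii2(U_j-U_j^\eps),
\]
where $U_j=\operatorname{Re}R_j+\operatorname{Im}R_j$ is an arbitrary real function.

Write the Lax equation as $R_{j,t}=F_j$ and put $G_j=R_{j,t}-F_j$. The symmetry gives $\bar G_j^\eps=\eps_2G_j$. So $\operatorname{Re}G_j$ and $\operatorname{Im}G_j$ have opposite parities, and both vanish exactly when their sum does. The closed system is therefore $U_{j,t}=\operatorname{Re}F_j+\operatorname{Im}F_j$.
\end{proof}

\begin{ex}
In \eqref{three} take the S reduction $u_j(x,t)=-\bar u_j(-x,t)$. Put $u_j=(1+\ii)(U_j+\ii U_j^\eps)$ and $Z_j=\sum_{l\ne j}U_l$. Then
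\[
2U_{j,t}+\big(U_jZ_j-U_jZ_j^\eps-U_j^\eps Z_j-U_j^\eps Z_j^\eps\big)_x=0,\qquad j=1,2,3 .
\]
This is a nonlocal system with three free real components, and it inherits the Lax representation of \eqref{three}.
\end{ex}

\subsection{Conserved quantities}

For periodic or rapidly decreasing fields, the Lax equation conserves the traces
\[
\mathcal Q_l=\operatorname{tr}_kL^{l/M}=\int h_l\,dx,
\]
where $h_l$ is the coefficient of $p^{k-1}$ in $L^{l/M}$ \cite{Li,GZ}. The density $h_l$ has weight $m=l-k+1$.

\begin{prop}
Consider a reduction \eqref{R1}. If $\lambda=-1$, there is no conjugation and $m$ is odd, then $\mathcal Q_l=0$ on every reduced solution defined near $t=0$. Except possibly in the degenerate T case of Remark \ref{odd}, all the other $\mathcal Q_l$ with large $l$ are linearly independent on the reduced initial data.
\end{prop}

\begin{proof}
The constraint gives $h_l=\lambda^m(h_l^\theta)^\eps$. Integrating at $t=0$ yields $\mathcal Q_l=\lambda^m\mathcal Q_l^\theta$, which proves the first statement.

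Positive scalings preserve the reduced initial data, and the $\mathcal Q_l$ have different weights. So it is enough to show that each remaining $\mathcal Q_l$ is nonzero on some data. For $L=p^M(1+y(x)/p)^N$ we have
\[
h_l=\binom{lN/M}{m}\,y^m,
\]
and the binomial coefficient is nonzero for large $l$. The constraint is $y(x)=\lambda y^\theta(\eps_1x)$. If $\lambda=1$ or there is conjugation, take $y$ to be $\lambda^{1/2}$ times a positive even function. If there is no conjugation and $\lambda=\eps_1=-1$, then $m$ is even, and we take $y$ real, odd and not identically zero.

There remains the T case without conjugation, with $\lambda=-1$ and $N,m$ even. Take $L=p^M(1+y/p^2)^{N/2}$ with $y>0$. Then $h_l=\binom{lN/(2M)}{m/2}y^{m/2}$, and the coefficient is again nonzero for large $l$.
\end{proof}

In particular, the traces $\mathcal Q_{2n}$ listed in \cite[Section 3.1]{GPZ} for the real S and T reductions of the shallow water system vanish on all solutions. The nonzero traces of these equations are the $\mathcal Q_{2n-1}$.

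\section{Conclusion}

We have determined the point symmetries of every nontrivial dispersionless Lax flow with a Laurent polynomial Lax operator, and from them all two-place point reductions. For the operators of \cite{GPZ}, the result shows that reflections, scalings and conjugation are the only source of reductions, up to translations, shifts and Galilean boosts. It also removes the restriction to an even number of components. For the integer flows of the balanced bigraded Toda hierarchy, the inversion of $p$ gives one more family, and there are no others. Constraints that involve derivatives of the fields, and Lax operators with movable poles, are not covered here.

\end{document}
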